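\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ci}{\mathbb{C}_{\infty}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
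\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title[The Bloch--Ochiai Theorem for Anderson Modules]{The Bloch--Ochiai Theorem for Anderson Modules and Zeros of Exponential Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Anderson modules, Drinfeld modules, entire curves, Bloch's conjecture, Ax--Lindemann theorem, exponential polynomials}
\subjclass[2020]{Primary 11G09; Secondary 11J93, 32P05, 32H30}

\begin{abstract}
We prove the analogue of Bloch's conjecture for all abelian Anderson modules: the exponential of a rigid analytic map from an algebraic variety to the Lie algebra is Zariski dense in a coset of an algebraic subgroup. We determine the subgroups that occur; they are assembled from submodules by Frobenius twists. For algebraic maps, this extends the Ax--Lindemann theorem to modules which need be neither pure nor uniformizable. We deduce Borel's lemma for Drinfeld exponentials, together with Ritt's quotient theorem and a density form of Shapiro's conjecture for their exponential polynomials.
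\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
In 1897, Borel \cite{Bor97} showed that exponentials of complex entire functions satisfy only the obvious relations. One way to state his lemma is that
\begin{equation}\label{E:Borel}
\operatorname{trdeg}_{\mathbb{C}}\mathbb{C}(e^{f_1},\dots,e^{f_n})=n
\end{equation}
whenever $f_1,\dots,f_n$ are entire and $\mathbb{Z}$-linearly independent modulo constants. Bloch \cite{Blo26} proposed the corresponding statement for abelian varieties: the Zariski closure of an entire curve is a translate of an abelian subvariety. Half a century later, Bloch's conjecture was proved by Ochiai \cite{Och77}, Kawamata \cite{Kaw80} and Green and Griffiths \cite{GG80}. It is the analytic counterpart of the Mordell--Lang conjecture. Since an entire curve in a complex abelian variety lifts to the Lie algebra, both theorems describe the closure of $\exp\circ f$ for an arbitrary entire map $f$.

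Over non-archimedean fields, entire curves in abelian varieties are constant by a theorem of Cherry \cite{Che94}; see \cite{Mor19} for semi-abelian varieties. In characteristic $p$, however, Drinfeld modules and Anderson modules do have entire exponentials, so the question of Borel and Bloch makes sense for them. Here the classical arguments meet several obstacles. Every algebraic subgroup of $\Ga^d$ can appear as a stabilizer, and most such subgroups are not submodules, so one cannot pass to a quotient module. An additive polynomial has constant derivative, so differentiating an additive relation says very little about it. Finally, the exponential may grow at different rates in different directions, and Frobenius can carry one rate to another.

Earlier work treats the case where $f$ is algebraic, which is the Ax--Lindemann problem. Binyamini, Novikov and Saettone \cite{BNS26} solved it for a product of two Drinfeld modules of equal rank, and Saettone \cite[Thm.~B]{Sae26} for all pure uniformizable abelian Anderson modules. The closure is then a translate of a submodule, for a suitable ring of scalars. This conclusion fails without purity \cite[Ex.~3.5]{BNS26}, which leaves the problem of finding the correct statement. There are also Ax--Schanuel inequalities for Drinfeld exponentials of formal germs (see \cite[\S6.2]{Kow26} and the references there). They concern $f$ and its exponential together, and do not give \eqref{E:Borel}: every formal germ at the origin is an exponential. To our knowledge, the analogue of \eqref{E:Borel} for transcendental $f_i$ was not known even for the Carlitz module.

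In this paper we settle the analogue of Bloch's conjecture for every abelian Anderson module and every analytic map $f$. We then apply it to zeros of exponential polynomials.

\subsection{Precise Statement of Results}\label{S:results}
Let $q$ be a power of a prime $p$, and let $\Ci$ be the completion of an algebraic closure of $\F_q((1/\theta))$, with $|\theta|=q$. We identify varieties with their sets of $\Ci$-points, and algebraic subgroups are always closed and reduced.

An \textit{Anderson module} $E$ is the group $\Ga^d$ over $\Ci$ together with an $\F_q$-algebra homomorphism $\phi:\F_q[t]\to\End_{\F_q}(\Ga^d)$ such that $d\phi_t=\theta\Id_d+N$ with $N$ nilpotent. It is \textit{abelian} if $\Hom_{\F_q}(E,\Ga)$ is finitely generated over $\Ci[t]$, where $t$ acts by composition with $\phi_t$. Let $s\geq0$ be minimal with $N^{p^s}=0$, and set
\[
\vartheta:=\theta^{p^s},\qquad \Phi:=\phi_{t^{p^s}}.
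\]
The exponential $\Exp_E:\Lie E=\Ci^d\to E$ is the entire additive map, tangent to the identity, which satisfies
\begin{equation}\label{E:functional}
\Exp_E(\vartheta z)=\Phi(\Exp_E(z)).
\end{equation}
We never assume that it is surjective. An Anderson module over a more general coefficient ring is one over a subring $\F_q[t]$, so our main theorem applies to those as well.

For $j\in\Z$, let $y^{[j]}$ be the result of raising each entry of a vector $y$ to the power $p^j$. For an additive map $\Psi$, let $\Psi^{[j]}$ be the result of doing the same to its coefficients, so that $\Psi(y)^{[j]}=\Psi^{[j]}(y^{[j]})$. For $j\geq0$, let $E_j$ be the group $\Ga^d$ equipped with the endomorphism $\Phi_j:=(\Phi^{p^j})^{[-j]}$, where $\Phi^{p^j}$ is the $p^j$-th iterate. For each $J\geq0$ there is a homomorphism of algebraic groups
\begin{equation}\label{E:Sigma}
\Sigma:E_0\times\cdots\times E_J\to E,\qquad (y_0,\dots,y_J)\mapsto y_0+y_1^{[1]}+\cdots+y_J^{[J]}.
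\end{equation}

\begin{definition}
A \textit{twisted submodule} of $E$ is a subgroup of the form $\Sigma(B)$, where $J\geq0$ and $B$ is a connected algebraic subgroup of $E_0\times\cdots\times E_J$ stable under $\Phi_0\times\cdots\times\Phi_J$.
\end{definition}

For $J=0$ these are the connected subgroups stable under $\Phi$. Our main result is the following.

\begin{theorem}\label{T:main}
Let $E$ be an abelian Anderson module, $X$ an irreducible variety over $\Ci$, and $f:X^{\mathrm{an}}\to\Lie E$ a rigid analytic map. Let $z_0\in f(X)$. There exist a twisted submodule $H\subseteq E$ and a connected algebraic subgroup $Z\subseteq\Lie E$ with the following properties.
\begin{itemize}
\item[(i)] We have $f(X)\subseteq z_0+Z$, and $H$ is the Zariski closure of $\Exp_E(Z)$.
\item[(ii)] The graph of $\Exp_E\circ f$ is Zariski dense in $X\times(\Exp_E(z_0)+H)$.
\item[(iii)] If $E$ is a product of pure modules and no ratio of two of their weights lies in $\{p,p^2,\dots\}$, then $H$ is an $\F_q[t^{p^s}]$-submodule and $Z=\Lie H$.
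\end{itemize}
Conversely, every twisted submodule of $E$ occurs for some polynomial map $f$.
\end{theorem}

For $X=\Aff^1$ this is the Bloch--Ochiai theorem. For the inclusion of a subvariety of $\Lie E$, it is the Ax--Lindemann theorem: if $W\subseteq E$ is closed, then the maximal irreducible algebraic subvarieties of $\Exp_E^{-1}(W)$ are cosets of algebraic subgroups, and their images are dense in translates of twisted submodules.

Now let $\phi$ be a Drinfeld module, with exponential $\Exp_\phi$ and period lattice $\Lambda$. We identify $\End(\phi)$ with $\{b\in\Ci\mid b\Lambda\subseteq\Lambda\}$. The analogue of \eqref{E:Borel} reads as follows.

\begin{corollary}\label{C:Borel}
Let $f_1,\dots,f_n$ be rigid analytic functions on an irreducible variety $X$ which are $\End(\phi)$-linearly independent modulo constants. Then $\Exp_\phi(f_1),\dots,\Exp_\phi(f_n)$ are algebraically independent over $\Ci(X)$.
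\end{corollary}

\begin{remark}
As in the work of Bloch and Ochiai, we first show that $\Exp_E\circ f$ is determined by its derivatives, modulo a stabilizer. For algebraic $f$ this step is \cite[Lem.~4.3]{Sae26}, and Saettone concludes from the growth of the exponential along the leading term of $f$ at a pole \cite[Lem.~4.2, Lem.~4.4]{Sae26}. A transcendental map has no leading term, and without purity the leading term need not dominate. Our replacement is Proposition \ref{P:Landau}, an inequality of Landau type which bounds all Taylor coefficients of an analytic disc at once.
\end{remark}

\subsection{Zeros of exponential polynomials}
Write $\|g\|_R$ for the maximum of an entire map $g$ on the disc $|x|\leq R$. Our second result says that $\Exp_E\circ f$ rarely meets a subvariety of codimension two in its Zariski closure. For complex semi-abelian varieties this is a theorem of Noguchi, Winkelmann and Yamanoi \cite{NWY08}. The closure is isomorphic to an affine space by Theorem \ref{T:main}, so it makes sense to speak of coprime functions on it.

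\begin{theorem}\label{T:gcd}
Let $E$ be an abelian Anderson module, $f:\Ci\to\Lie E$ a non-constant entire map, and $P,Q$ non-zero coprime regular functions on the Zariski closure of $\Exp_E(f(\Ci))$. Let $\mathfrak{g}$ be an entire function dividing $P(\Exp_E f)$ and $Q(\Exp_E f)$. For every $\epsilon>0$ there is a constant $C$ such that, for all large $R$,
\[
\log\|\mathfrak{g}\|_R\leq\epsilon\log\|\Exp_E f\|_R+C\log\|f\|_R.
\]
\end{theorem}

Ritt \cite{Rit29} proved that an entire quotient of complex exponential sums is again an exponential sum, and Shapiro \cite{Sha58} conjectured that two exponential sums with infinitely many common zeros have a non-trivial common factor. For a Drinfeld module $\phi$, let $\cE_\phi$ be the $\Ci$-algebra generated by the functions $\Exp_\phi(\lambda x)$ with $\lambda\in\Ci$. Zeros are counted with multiplicity.

\begin{theorem}\label{T:Ritt}
Let $\phi$ be a Drinfeld module of rank $r$, and let $u,v\in\cE_\phi$ be non-zero.
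\begin{itemize}
\item[(i)] If $u$ is non-constant, it has $\asymp R^r$ zeros in $|x|\leq R$ as $R\to\infty$. There is a common divisor $u_0$ of $u$ and $v$ in $\cE_\phi$ such that $u/u_0$ and $v/u_0$ have only $o(R^r)$ common zeros in that disc.
\item[(ii)] If $u/v$ is entire, then $u/v\in\cE_\phi$.
\item[(iii)] If $u=g^\ell$ with $g$ entire and $\ell\geq1$ prime to $p$, then $g\in\cE_\phi$.
\end{itemize}
\end{theorem}

Part (i) is weaker than the full analogue of Shapiro's conjecture. We do not prove that the remaining common zeros are finite in number.

The paper is organized as follows. In \S\ref{S:prelim} we collect facts on additive groups and on the growth of exponentials, and give two examples. In \S\ref{S:proof} we prove Theorem \ref{T:main} and Corollary \ref{C:Borel}. In \S\ref{S:zeros} we prove Theorems \ref{T:gcd} and \ref{T:Ritt}.

\section{Preliminaries and Notation}\label{S:prelim}
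This section sets up a category which contains the twists $E_j$ and is closed under the operations that we need. General references are \cite{And86} and \cite[Ch.~5]{Gos96}. Vectors carry the maximum norm, and $\log^+a:=\log\max(1,a)$. For a vector $g$ over a Tate algebra such as $\Ci\langle x\rangle$, we write $\|g\|$ for the Gauss norm. It is the largest norm of a coefficient, and also the supremum of $|g|$ on the closed unit polydisc. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Additive groups and $\vartheta$-modules}
We use the following standard facts (see \cite[\S\S3.3--3.4]{Spr98}). A connected algebraic subgroup of $\Ga^d$ is carried to a coordinate subspace by an additive automorphism. The quotient of $\Ga^d$ by any algebraic subgroup is isomorphic to some $\Ga^k$; in particular every algebraic subgroup is cut out by additive polynomials.

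\begin{definition}
A \textit{$\vartheta$-module} is a group $G\cong\Ga^d$ with an additive endomorphism $\Phi$ such that $d\Phi=\vartheta\Id$ and such that $M(G):=\Hom(G,\Ga)$ is finitely generated over $\Ci[T]$, where $Tm:=m\circ\Phi$. Morphisms are homomorphisms commuting with $\Phi$. A \textit{submodule} is a connected algebraic subgroup stable under $\Phi$.
\end{definition}

The operator $F:m\mapsto m^p$ on $M(G)$ is injective and semilinear, and commutes with $T$. The torsion submodule of $M(G)$ is finite-dimensional and stable under $F$, so it is zero. Thus $M(G)$ is free over $\Ci[T]$. Products, submodules and quotients by submodules of $\vartheta$-modules are $\vartheta$-modules. An abelian Anderson module $E$ is a $\vartheta$-module, because
\begin{equation}\label{E:motive}
M(E)=\bigoplus_{1\leq p^i<q}F^i\Hom_{\F_q}(E,\Ga).
\end{equation}

A $\vartheta$-module is an Anderson module over $\F_p[T]$. It therefore has a unique exponential $\Exp_G$ satisfying \eqref{E:functional}, and $\psi\circ\Exp_G=\Exp_{G'}\circ\,d\psi$ for every morphism $\psi:G\to G'$ (\cite[Thm.~3]{And86}, \cite[\S5.9]{Gos96}). If $Z\subseteq\Lie G$ is a connected algebraic subgroup, then the Zariski closure of $\Exp_G(Z)$ is a connected algebraic subgroup, since the entire functions on $Z$ form a domain. If $Z$ is a linear subspace, this closure is a submodule. For a submodule $B$, the set $\Exp_G(\Lie B)$ contains a neighborhood of $0$ in $B$, and so it is Zariski dense in $B$.

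\begin{lemma}\label{L:separable}
If $\psi:G\to G'$ is a surjective morphism of $\vartheta$-modules, then $d\psi$ is surjective. In particular, $\Lie(B+B')=\Lie B+\Lie B'$ for submodules $B,B'$ of $G$.
\end{lemma}

\begin{proof}
After dividing by the identity component of the kernel, we may assume that $\Ker\psi$ is finite, so that $\dim G=\dim G'$. If $d\psi(z)=0$, then the entire curve $x\mapsto\Exp_G(zx)$ lies in $\Ker\psi$. It is therefore constant, and $z=0$. For the last assertion, consider the addition map $B\times B'\to B+B'$.
\end{proof}

\subsection{Rates and purity}
A $\Ci[T]$-basis of $M(G)$ defines a degree function on $M(G)$. We say that $G$ has \textit{rate at most $\kappa$}, where $\kappa>0$, if for every $m\in M(G)$ we have
\[
\deg(F^um)\leq\kappa u+O(1)\qquad(u\to\infty).
\]
Such a $\kappa$ always exists: take a bound for the degrees of the images under $F$ of the basis vectors. The degree function of a $\Ci[T]$-submodule of $M(G)$, with respect to any basis, differs from the restriction of $\deg$ by a bounded amount. Hence the definition is independent of the basis, and having rate at most $\kappa$ passes to quotients of $G$. It also passes to finite products.

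The operator $F$ extends to a bijection of $M(G)\otimes\Ci((1/T))$. We call $G$ \textit{pure of order $\mu$} if this space contains a $\Ci[[1/T]]$-lattice $L$ with $F^uL=T^vL$ for some positive integers $u,v$ such that $p^u=|\vartheta|^{v\mu}$. Intersecting $L$ with a subspace shows that quotients of $G$ are again pure of order $\mu$. By \eqref{E:motive}, an Anderson module which is pure of weight $1/\mu$ in the sense of \cite[\S1.9]{And86} is pure of order $\mu$.

Let $E$ be an abelian Anderson module of rate at most $\kappa$. The map $m\mapsto m^{[-j]}$ is a semilinear bijection from $M(E)$ to $M(E_j)$ which commutes with $F$ and transforms $T^{p^j}$ into $T$. It follows that $E_j$ is a $\vartheta$-module and that
\begin{equation}\label{E:twist}
E_j\text{ has rate at most }\kappa/p^j,\qquad \Exp_{E_j}=\Exp_E^{[-j]}.
\end{equation}

\subsection{Growth of the exponential}
For a $\vartheta$-module $G$ with chosen coordinates, and for $z\in\Lie G$, set
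\[
h_G(z):=\log^+\|\Exp_G(zx)\|.
\]
If $\psi:G\to G'$ is a morphism, then
\begin{equation}\label{E:functorial}
h_{G'}(d\psi(z))\leq C(1+h_G(z)).
\end{equation}
For pure modules, the next lemma and Corollary \ref{C:pure} are close to \cite[Lem.~4.2]{Sae26}.

\begin{lemma}\label{L:growth}
The following estimates hold for all $z\in\Lie G$.
\begin{itemize}
\item[(i)] $h_G(z)\leq C(1+|z|)^\beta$ for some $\beta>0$.
\item[(ii)] If $G$ has rate at most $\kappa$, then $h_G(z)\geq c|z|^\alpha-C$ with $\alpha=\log p/(2\kappa\log|\vartheta|)$.
\item[(iii)] If $G$ is pure of order $\mu$, then both estimates hold with $\alpha=\beta=\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V\subseteq M(G)$ be a finite-dimensional subspace with a basis $(m_i)$ which includes the coordinates. Put $\eta(z):=\max_i\log^+\|m_i(\Exp_G(zx))\|$, so that $h_G\leq\eta\leq C(1+h_G)$. Given positive integers $u,v$, define $\gamma$ by $p^u=|\vartheta|^{v\gamma}$.

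Suppose first that $T^vV\subseteq\sum_{l\leq u}F^lV$. Then \eqref{E:functional} gives $\eta(\vartheta^vz)\leq p^u\eta(z)+C$, and iteration yields $\eta(z)\leq C(1+|z|)^\gamma$.

Suppose next that $F^uV\subseteq\sum_{l\leq v}T^lV$. Then $p^u\eta(z)\leq\eta(\vartheta^vz)+C_1$ for some $C_1>0$, and hence
\[
\eta(\vartheta^vz)-C_1\geq p^u(\eta(z)-C_1).
\]
The linear term of $\Exp_G(zx)$ shows that $\eta(z)\geq\log|z|$, so $\eta(z)-C_1\geq1$ for large $|z|$. Iteration yields $\eta(z)\geq c|z|^\gamma-C$.

For (i), let $V$ be the span of the coordinates, and take $v=1$ and $u$ large. For (ii), let $V$ consist of all elements of degree at most a fixed large integer, and take $u$ large and $v=\lfloor2\kappa u\rfloor$; then $\gamma\geq\alpha$. For (iii), put $V_n:=M(G)\cap T^{nv}L$. For large $n$ we have $V_n/V_{n-1}=T^{nv}L/T^{(n-1)v}L$, and both $F^u$ and $T^v$ map this quotient onto the next one. Thus $V_n+F^uV_n=V_n+T^vV_n$, and both inclusions hold for $V=V_n$.
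\end{proof}

\begin{lemma}\label{L:window}
Let $\pi:G\to\Ga^k$ be a homomorphism of algebraic groups, and let $B$ be the largest submodule contained in $\Ker\pi$. There is an $n\geq0$ such that for all $z\in\Lie G$, with image $\bar z\in\Lie(G/B)$, we have
\[
\log^+\|\pi(\Exp_G(zx))\|\geq c\,h_{G/B}(\vartheta^{-n}\bar z)-C.
\]
\end{lemma}

\begin{proof}
The group $B$ is the identity component of $\bigcap_{l\geq0}\Ker(\pi\Phi^l)$, and this intersection is attained by the terms with $l\leq n$ for some $n$. The homomorphism $\psi:=(\pi\Phi^l)_{l\leq n}$ on $G/B$ has finite kernel, so it is a finite morphism. The coordinates of $G/B$ are therefore integral over the ring generated by the components of $\psi$, which gives $\log^+|y|\leq C(1+\log^+|\psi(y)|)$. Apply this to $y=\Exp_{G/B}(\vartheta^{-n}\bar zx)$ with $|x|\leq1$, and note that $\pi\Phi^l(y)=\pi(\Exp_G(\vartheta^{l-n}zx))$.
\end{proof}

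\begin{corollary}\label{C:pure}
Let $G$ be pure of order $\mu$, and let $m\in M(G)$ and $z\in\Lie G$. Either $m(\Exp_G(zx))$ vanishes identically, or $\log\|m(\Exp_G(zx))\|_R\asymp R^\mu$ as $R\to\infty$.
\end{corollary}

\begin{proof}
Take $\pi=m$ in Lemma \ref{L:window}. If $\bar z=0$, the function vanishes. Otherwise apply Lemma \ref{L:growth}(iii) to $G$ and to $G/B$.
\end{proof}

\subsection{Examples}
\subsubsection{Powers of a Drinfeld module}
A Drinfeld module $\phi$ of rank $r$ is pure of weight $1/r$, and so is $E=\phi^n$. Here $s=0$, and Corollary \ref{C:pure} applies with $\mu=r$.

\subsubsection{A twisted submodule which is not a submodule}
The following is \cite[Ex.~3.5]{BNS26} with $p$ in place of $q$. Let $\phi$ be the Carlitz module, and define a Drinfeld module $\psi$ of rank $p$ by $\psi_t:=(\phi_{t^p})^{[-1]}$. Then $\Exp_\psi(x)^p=\Exp_\phi(x^p)$. For $E=\phi\times\psi$ and $f(x)=(x^p,x)$, we obtain $H=\{(y^p,y)\}$. Comparing degrees shows that $H$ is stable under no non-constant element of $\F_q[t]$. So the condition on weights in Theorem \ref{T:main}(iii) cannot be omitted.

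\section{Proof of Theorem \ref{T:main}}\label{S:proof}
We first prove an estimate for analytic discs in $\Lie E$, and then an extension theorem across punctures. The theorem follows by applying the latter at the points at infinity of curves in $X$.

Throughout, $E$ is an abelian Anderson module of rate at most $\kappa$, and $\pi:E\to\Ga^k$ is a homomorphism of algebraic groups. Let $Z$ be the largest connected algebraic subgroup of $\Lie E$ on which $\pi\circ\Exp_E$ vanishes. It exists because the sum of two such subgroups is another one. Choose additive polynomial maps
\[
\varpi:\Lie E\to\Ci^{d'},\qquad \iota:\Ci^{d'}\to\Lie E,
\]
with $\Ker\varpi=Z$ and $\varpi\circ\iota=\Id$, and fix an integer $\delta\geq0$ such that both have degree at most $p^\delta$. The entire additive map $\cP:=\pi\circ\Exp_E\circ\,\iota$ satisfies
\begin{equation}\label{E:P}
\pi\circ\Exp_E=\cP\circ\varpi.
\end{equation}

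\subsection{An inequality for analytic discs}
We begin with additive polynomials. It is essential that the exponent below does not depend on their degree.

\begin{proposition}\label{P:polynomial}
There exists $\alpha>0$ with the following property. For every $J\geq0$ there are $c_J,C_J>0$ such that each $b(x)=\sum_{l=0}^Jb_lx^{p^l}$, with $b_l\in\Ci^{d'}$, satisfies
\[
\log^+\|\cP\circ b\|\geq c_J\|b\|^\alpha-C_J.
\]
\end{proposition}

\begin{proof}
Put $\alpha_0:=\log p/(2\kappa\log|\vartheta|)$ and $\alpha:=\alpha_0p^{-\delta}$. The constants $c,C$ in this proof may depend on $J$. Let $G:=E_0\times\cdots\times E_{J+\delta}$. For $z=(z_j)\in\Lie G$, set
\[
a_z(x):=\sum_j(z_jx)^{[j]}.
\]
Every additive polynomial map $\Ci\to\Lie E$ of degree at most $p^{J+\delta}$ has this form. By \eqref{E:Sigma} and \eqref{E:twist},
\begin{equation}\label{E:linearize}
\Exp_E(a_z(x))=\Sigma(\Exp_G(zx)).
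\end{equation}
Define $\lambda_l(z)\in\Ci^{d'}$ by
\[
\varpi(a_z(x))=\sum_l(\lambda_l(z)x)^{[l]}.
\]
Each $\lambda_l$ is additive, and it is $\Ci$-linear because $a_{\zeta z}(x)=a_z(\zeta x)$ for $\zeta\in\Ci$.

Let $B$ be the largest submodule of $G$ contained in $\Ker(\pi\Sigma)$. If $z\in\Lie B$, then $\pi\circ\Exp_E$ vanishes on the image of $a_z$, by \eqref{E:linearize}. This image is a connected algebraic subgroup, so it lies in $Z$. Hence every $\lambda_l$ vanishes on $\Lie B$.

Fix $l\leq J$, and put $i:=\max(0,l-\delta)$ and $G_{<i}:=\prod_{j<i}E_j$. If $i>0$ and $z\in\Lie G_{<i}$, then $\varpi\circ a_z$ has degree at most $p^{i-1+\delta}<p^l$. So $\lambda_l$ also vanishes on $\Lie G_{<i}$. By Lemma \ref{L:separable}, it factors through the Lie algebra of
\[
G':=G/(B+G_{<i}).
\]
Writing $z'$ for the image of $z$ in $\Lie G'$, we obtain $|\lambda_l(z)|\leq C|z'|$.

The module $G'$ is a quotient of $G/B$. It is also a quotient of $\prod_{j\geq i}E_j$, so it has rate at most $\kappa/p^i$ by \eqref{E:twist}. Combining \eqref{E:linearize}, Lemma \ref{L:window}, \eqref{E:functorial} and Lemma \ref{L:growth}(ii), we get
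\[
\log^+\|\pi\circ\Exp_E\circ\,a_z\|\geq c\,h_{G'}(\vartheta^{-n}z')-C\geq c|\lambda_l(z)|^{\alpha_0p^i}-C.
\]
Now choose $z$ with $a_z=\iota\circ b$. The left side becomes $\log^+\|\cP\circ b\|$, and $b_l=\lambda_l(z)^{[l]}$. Since $\alpha_0p^{i-l}\geq\alpha$, the right side is at least $c|b_l|^\alpha-C$. Taking the maximum over $l$ finishes the proof.
\end{proof}

For a power series, we shrink the disc until only boundedly many terms matter.

\begin{proposition}\label{P:Landau}
There is a constant $C$ such that for every $g=\sum_{\nu\geq1}g_\nu x^\nu\in\Ci\langle x\rangle^{d'}$ and every $\nu\geq1$, we have
\[
\log|g_\nu|\leq C\sqrt{\nu}\,\bigl(1+\log^+\log^+\|\cP\circ g\|\bigr).
\]
\end{proposition}

\begin{proof}
Write $g(x)=\sum_{p\nmid n}g_{(n)}(x^n)$, where $g_{(n)}(x):=\sum_jg_{np^j}x^{p^j}$. Since $\cP$ is additive, $\cP\circ g$ is the sum of the series $\cP(g_{(n)}(x^n))$, and no two of these have a monomial in common. So $\|\cP\circ g_{(n)}\|\leq\|\cP\circ g\|$, and we may assume that $g=\sum_{j\geq0}b_jx^{p^j}$.

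We may also assume that $\|g\|>1$. As $b_j\to0$, the quantity $p^{-j/2}\log|b_j|$ attains a positive maximum at some $j_0$. Put $u:=\frac12\log|b_{j_0}|$. The maximum is at most $2u$, so it suffices to prove that
\begin{equation}\label{E:goal}
u\leq C\bigl(1+\log^+\log^+\|\cP\circ g\|\bigr).
\end{equation}

Choose $\zeta\in\Ci$ with $\log|\zeta|=-u/p^{j_0}$, and write $g(\zeta x)=\sum_jb_j'x^{p^j}$. With $y_j:=p^{(j-j_0)/2}$, we have
\begin{equation}\label{E:peak}
\log|b_j'|\leq u(2y_j-y_j^2),\qquad \log|b_{j_0}'|=u.
\end{equation}
By Lemma \ref{L:growth}(i), there is a $\beta>0$ such that $\log^+|\cP(z)|\leq C\max(1,|z|)^\beta$ for all $z$. Let $\alpha$ be as in Proposition \ref{P:polynomial}, and fix $J$ with $2\beta p^{-J/2}\leq\alpha/2$. This choice is independent of $g$.

Put $j_1:=\max(0,j_0-J)$, and split $g(\zeta x)=b(x^{p^{j_1}})+r(x)$, where the first summand collects the terms with $j_1\leq j\leq j_0+1$. Then $b$ is an additive polynomial of degree at most $p^{J+1}$ with $\|b\|\geq e^u$, so
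\[
\log^+\|\cP(b(x^{p^{j_1}}))\|=\log^+\|\cP\circ b\|\geq c_{J+1}e^{\alpha u}-C_{J+1}.
\]
For $j\geq j_0+2$ we have $y_j\geq p\geq2$, and \eqref{E:peak} gives $|b_j'|\leq1$. For $j<j_1$ it gives $\log|b_j'|\leq2up^{-J/2}$. Therefore
\[
\log^+\|\cP\circ r\|\leq Ce^{2\beta up^{-J/2}}\leq Ce^{\alpha u/2}.
\]
If $u$ exceeds a constant independent of $g$, the first summand dominates. Since $|\zeta|<1$, we then have
\[
\log\|\cP\circ g\|\geq\log\|\cP(g(\zeta x))\|\geq\tfrac12c_{J+1}e^{\alpha u}.
\]
This proves \eqref{E:goal}.
\end{proof}

\subsection{Extension across a puncture}
Let $n\geq0$ and $y=(y_1,\dots,y_n)$, and put $\cU:=\{(x,y)\mid |x|\geq1,\ |y|\leq1\}$. The ring $\cO$ of analytic functions on $\cU$ consists of the series $g=\sum_{\nu\in\Z}g_\nu(y)x^\nu$ with $g_\nu\in\Ci\langle y\rangle$ such that $\|g_\nu\|R^\nu\to0$ as $\nu\to\pm\infty$, for every $R\geq1$. It is a domain, with multiplicative norms
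\[
|g|_R:=\max_\nu\|g_\nu\|R^\nu\qquad(R\geq1).
\]
With $\eps=(\eps_0,\dots,\eps_n)$, the Hasse derivatives of $g$ are defined by the Taylor expansion
\[
\widehat g(\eps):=g((x,y)+\eps)=\sum_i\partial^{(i)}g\cdot\eps^i\in\cO[[\eps]].
\]
The map $g\mapsto\widehat g$ is a homomorphism of $\Ci$-algebras, and $|\partial^{(i)}g|_R\leq|g|_R$. We recall the Wronskian criterion.

\begin{lemma}\label{L:Wronskian}
If $u_1,\dots,u_N\in\cO$ are linearly independent over $\Ci$, then $\widehat u_1,\dots,\widehat u_N$ are linearly independent over every field containing $\cO$.
\end{lemma}

\begin{proof}
By the identity principle, the Taylor series of the $u_a$ at the point $(1,0)$ are linearly independent over $\Ci$. So some determinant $\det(\partial^{(i_b)}u_a)_{a,b}$ does not vanish at that point, and it is a non-zero element of $\cO$.
\end{proof}

\begin{proposition}\label{P:extension}
Let $\xi\in\cO^N$ involve only finitely many positive powers of $x$, let $g\in\cO^{d'}$, and put $w:=\cP(g)$. Let $Y\subseteq\Aff^N\times\Ga^k$ be the Zariski closure of the image of $(\xi,w)$. If no non-zero translation of $\Ga^k$ preserves $Y$, then $g$ involves no positive power of $x$.
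\end{proposition}

\begin{proof}
\textit{Step 1: $w$ is determined by its derivatives.} Put $\omega:=\widehat w-w$, and let $\cS\subseteq\cO$ be the $\Ci$-algebra generated by the coefficients of $\widehat\xi$ and of $\omega$. Let $\Omega$ be an algebraic closure of $\Frac\cO$, and let $I\subseteq\Ci[U,V]$ be the ideal of $Y$, where $U$ and $V$ are the coordinates of the two factors. Apply Lemma \ref{L:Wronskian} to the values at $(\xi,w)$ of polynomials which are linearly independent modulo $I$. It shows that a polynomial in $\Omega[U,V]$ vanishes at $(\widehat\xi,\widehat w)$ only if it lies in $I\otimes\Omega$.

Let $\sigma$ be an automorphism of $\Omega$ fixing $\cS$ pointwise, and put $v:=\sigma(w)-w$. For $Q\in I$ we have $Q(\widehat\xi,w+\omega)=0$. Applying $\sigma$ to the coefficients gives $Q(\widehat\xi,\widehat w+v)=0$. Hence
\begin{equation}\label{E:stabilizer}
Q(U,V+v)\in I\otimes\Omega\qquad\text{for all }Q\in I.
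\end{equation}
This is a system of polynomial equations in $v$ with coefficients in $\Ci$. A solution over $\Ci$ translates the irreducible variety $Y$ into itself, hence onto itself, and so it is zero. By the Nullstellensatz, \eqref{E:stabilizer} forces $v=0$. Thus each coordinate of $w$ is fixed by all such $\sigma$, and some $p$-power of it has the form $u_1/u_2$ with $u_1,u_2\in\cS$ and $u_2\neq0$.

\textit{Step 2: an upper bound for $w$.} Suppose that $g=\sum_\nu g_\nu x^\nu$ involves a positive power of $x$. For $\rho\geq0$, set
\[
m(\rho):=\max_{\nu\geq1}(\log\|g_\nu\|+\nu\rho).
\]
This is a finite, continuous, increasing function with $m(\rho)\geq\rho-C$, and it equals $\log|g|_{e^\rho}$ for large $\rho$. By additivity, $\omega=\cP(\widehat g-g)$. Since $\widehat g-g$ has no constant term, each coefficient of $\omega$ is a polynomial in finitely many Hasse derivatives of $g$. It follows that every $u\in\cS$ satisfies $\log|u|_{e^\rho}\leq Cm(\rho)$ for large $\rho$. On the other hand, any non-zero coefficient of $u_2$ shows that $\log|u_2|_{e^\rho}\geq-C(1+\rho)$. By Step 1, we obtain
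\begin{equation}\label{E:upper}
\log^+|w|_{e^\rho}\leq Cm(\rho)\qquad\text{for large }\rho.
\end{equation}

\textit{Step 3: the contradiction.} Let $g^+$ be the part of $g$ with positive powers of $x$. Then $\cP(g^+)$ involves only positive powers of $x$, while $\cP(g-g^+)$ involves none. So $|\cP(g^+)|_R\leq|w|_R$. Apply Proposition \ref{P:Landau} to $x\mapsto g^+(\zeta x,y)$, where $|\zeta|=e^\rho$, and take the supremum over $|y|\leq1$. With \eqref{E:upper}, this gives
\[
\log\|g_\nu\|+\nu\rho\leq C\sqrt\nu\,\log m(\rho)\qquad(\nu\geq1)
\]
for all large $\rho\in\log|\Ci^\times|$, and hence for all large $\rho$ by continuity. Using this at $\rho+\eta$ with $\eta>0$, we find
\[
m(\rho)\leq\max_{\nu\geq1}\bigl(C\sqrt\nu\,\log m(\rho+\eta)-\nu\eta\bigr)\leq\frac{C^2(\log m(\rho+\eta))^2}{4\eta}.
\]
We finish as in Borel's growth lemma. The choice $\eta=m(\rho)^{-1/2}$ gives $\log m(\rho+\eta)\geq c\,m(\rho)^{1/4}$, so $m(\rho+\eta)\geq4m(\rho)$ for large $\rho$. Start from a large $\rho_0$, and put $\rho_{i+1}:=\rho_i+m(\rho_i)^{-1/2}$. Then $m(\rho_i)\geq4^im(\rho_0)$, and so the $\rho_i$ are bounded while $m(\rho_i)\to\infty$. This is impossible.
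\end{proof}

To apply this when $\dim X>1$, we thicken the punctures of curves. Every irreducible variety of dimension $n$ has a dense open subset of the form
\[
X^\circ=\{(u,v)\in\Aff^n\times\Aff^1\mid \Psi(u,v)=0,\ \Delta(u)\neq0\},
\]
where $\Psi$ and $\Delta$ are polynomials and $\Psi_v:=\partial\Psi/\partial v$ vanishes nowhere on $X^\circ$. Let $\Gamma\subseteq X^\circ$ be an irreducible curve, and consider a point at infinity of its normalization. We choose a coordinate $x$ which identifies a small punctured neighborhood of this point with $\{|x|\geq1\}$. After shrinking the neighborhood and rescaling $x$, the restrictions of $u$, $v$, $1/\Delta$ and $1/\Psi_v$ have entries in $\Ci\langle1/x\rangle[x]$.

\begin{lemma}\label{L:thicken}
There is an analytic map $\xi:\cU\to X^\circ$, with entries in $\Ci\langle1/x,y\rangle[x]$, such that $\xi(x,0)=(u(x),v(x))$ and such that the image of $\xi$ contains a non-empty open subset of $X^\circ$ for the metric topology.
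\end{lemma}

\begin{proof}
Along the curve, expand
\[
\frac{\Psi(u+U,v+V)}{\Psi_v(u,v)}=V+\sum\Psi_{ij}U^iV^j,\qquad \frac{\Delta(u+U)}{\Delta(u)}=1+\sum_{i\neq0}\Delta_iU^i,
\]
where the first sum omits $(i,j)=(0,0)$ and $(0,1)$. Choose $\chi=\zeta x^{-N}$, with $N\geq0$ and $0<|\zeta|\leq1$, such that all $\chi\Psi_{ij}$ and $\chi\Delta_i$ lie in $\Ci\langle1/x\rangle$ and have norm less than $1$. For $U=\chi^2y$ and $V=\chi S$, the equation $\Psi(u+U,v+V)=0$ becomes
\[
S=-\sum\Psi_{ij}\chi^{2|i|+j-1}y^iS^j.
\]
Every exponent of $\chi$ is positive, so the right side is a contraction of the unit ball of $\Ci\langle1/x,y\rangle$. Its fixed point $S$ satisfies $S(x,0)=0$. Put $\xi:=(u+\chi^2y,v+\chi S)$, and note that $\Delta(u+\chi^2y)$ does not vanish on $\cU$. Finally, $y\mapsto\xi(1,y)$ parametrizes a section of the \'etale projection $X^\circ\to\Aff^n$ over a polydisc, so its image is open.
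\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Choose $X^\circ\subseteq X$ as above. Let $Y\subseteq\Aff^{n+1}\times E$ be the Zariski closure of the graph of $\Exp_E\circ f$ over $X^\circ$, and let $S\subseteq E$ be the algebraic group of translations preserving $Y$. We take for $\pi$ the quotient map $E\to E/S\cong\Ga^k$, and define $Z$, $\varpi$ and $\cP$ accordingly. Since $Y$ is stable under $S$, its image $\overline Y$ in $\Aff^{n+1}\times\Ga^k$ is closed and has preimage $Y$. So no non-zero translation of $\Ga^k$ preserves $\overline Y$. By \eqref{E:P}, the variety $\overline Y$ is the closure of the graph of $\cP\circ g$ over $X^\circ$, where $g:=\varpi\circ f$.

We claim that $g$ is constant. Let $\Gamma\subseteq X^\circ$ be an irreducible curve, and let $\xi$ be given by Lemma \ref{L:thicken} at one of its points at infinity. The space $(X^\circ)^{\mathrm{an}}$ is smooth and connected, so an analytic function which vanishes on a non-empty open subset of it is zero \cite[\S2]{Con99}. Hence the image of $(\xi,\cP\circ g\circ\xi)$ is Zariski dense in $\overline Y$. By Proposition \ref{P:extension}, the series $g\circ\xi$ involves no positive power of $x$. Setting $y=0$, we see that $g|_\Gamma$ extends across the puncture. Thus $g|_\Gamma$ defines an analytic function on a smooth connected projective curve, and it is constant. Any two points of $X^\circ$ lie on an irreducible curve, and $X^\circ$ is dense in $X$ for the metric topology. This proves the claim.

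It follows that $f(X)\subseteq z_0+Z$. Let $H$ be the Zariski closure of $\Exp_E(Z)$, so that (i) holds and the graph of $\Exp_E\circ f$ lies in $X\times(\Exp_E(z_0)+H)$. Since $H\subseteq S$, the variety $Y$ contains $X^\circ\times(\Exp_E(z_0)+H)$. This proves (ii).

Next we identify $H$. The group $Z$ is the sum of the images of finitely many additive polynomial curves. For large $J$ and $G=E_0\times\cdots\times E_J$, these curves have the form $a_z$ with $z\in\Lie G$. Let $V$ be the span of these vectors $z$, and let $B$ be the Zariski closure of $\Exp_G(V)$. Then $B$ is a submodule, and $\Sigma(\Exp_G(V))=\Exp_E(Z)$ by \eqref{E:linearize}. As $\Sigma(B)$ is closed, we get $H=\Sigma(B)$. Conversely, given a submodule $B$ of such a product $G$, take $X=\Lie B$ and $f(z)=a_z(1)$. By \eqref{E:linearize}, the closure of $\Exp_E(f(X))$ is $\Sigma(B)$.

It remains to prove (iii). Grouping the factors of equal weight, write $E=\prod_iG_i$, where $G_i$ is pure of order $\mu_i$. By hypothesis, the numbers $p^j\mu_i$ are distinct for distinct pairs $(i,j)$. Let $a(x)=\sum_ja_jx^{p^j}$ be an additive polynomial curve in $Z$, and write $a_j=(a_{ij})_i$. If $m=(m_i)_i\in M(E)$ vanishes on $H$, then
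\[
\sum_{i,j}m_i\bigl(\Exp_{G_i}(a_{ij}x^{p^j})\bigr)=0.
\]
By Corollary \ref{C:pure}, each summand either vanishes or has $\log\|\cdot\|_R\asymp R^{p^j\mu_i}$. So all of them vanish. Hence $\Exp_E(\Ci a_j)\subseteq H\subseteq\Ker\pi$, and $\Ci a_j\subseteq Z$ by the maximality of $Z$. Thus $Z$ is a linear subspace, and $H$ is stable under $\F_q$ and $\Phi$. Differentiating $\Exp_E:Z\to H$ gives $Z\subseteq\Lie H$. The reverse inclusion follows from $\Exp_E(\Lie H)\subseteq H$ and the maximality of $Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Borel}]
Apply Theorem \ref{T:main} to $E=\phi^n$ and $f=(f_1,\dots,f_n)$. If the exponentials are algebraically dependent over $\Ci(X)$, then $H$ is a proper submodule and $f(X)\subseteq z_0+\Lie H$. Adding coordinate axes to $H$ one at a time, we reach a submodule $H_1\supseteq H$ of dimension $n-1$. Let $G:=E/H_1\cong\Ga$, let $\psi_i:\phi\to G$ be induced by the $i$-th axis, and put $c_i:=d\psi_i\in\Ci$. Then $\sum_ic_if_i$ is constant, and we may assume that $c_1\neq0$.

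The $\F_p[\theta]$-module $\Lambda_G:=\Ker\Exp_G$ contains every $c_i\Lambda$. The map $\lambda\mapsto\Exp_\phi(\lambda/c_1)$ embeds $\Lambda_G/c_1\Lambda$ in the finite group $\Ker\psi_1$. So $a\Lambda_G\subseteq c_1\Lambda$ for some non-zero $a\in\F_p[\theta]$. The elements $b_i:=ac_i/c_1$ then lie in $\End(\phi)$, we have $b_1\neq0$, and $\sum_ib_if_i$ is constant. This contradicts the hypothesis.
\end{proof}

\section{Common zeros and exponential polynomials of Drinfeld modules}\label{S:zeros}
Theorem \ref{T:main} guarantees that certain Wronskians do not vanish. In this section we estimate them to prove Theorem \ref{T:gcd}, and then specialize to linear maps $f$.

\subsection{A Wronskian estimate}
The use of Wronskians to bound greatest common divisors follows Corvaja and Zannier \cite{CZ13}. In our setting the saving comes from the unipotence of translation.

\begin{proof}[Proof of Theorem \ref{T:gcd}]
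Let $H$ be given by Theorem \ref{T:main}, and choose a homomorphism $\psi:E\to\Ga^n$ which restricts to an isomorphism on $H$. Here $n\geq1$, because $\Exp_E$ has discrete kernel and $f$ is non-constant. The coordinates of $w:=\psi(\Exp_Ef)$ are algebraically independent over $\Ci$, and we regard $P$ and $Q$ as polynomials in them. Since $\log\|w\|_R\leq C\log\|\Exp_Ef\|_R$ for large $R$, it suffices to prove the estimate with $w$ in place of $\Exp_Ef$.

Let $V$ be the space of polynomials of degree at most $D$ in $n$ variables, and let $V'$ be its intersection with the ideal $(P,Q)$. Put $N:=\dim V'$ and $N':=\dim V/V'$. The zero set of $(P,Q)$ is empty or has codimension two, so $N'=O(D^{n-2})$ and $N\asymp D^n$. Fix $D$ with $N'D/N\leq\epsilon$.

Let $P_1,\dots,P_N$ be a basis of $V'$. The entire functions $u_a:=P_a(w)$ are linearly independent and divisible by $\mathfrak{g}$. By Lemma \ref{L:Wronskian}, there is a lexicographically least sequence $i_1<\dots<i_N$ such that
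\[
\Wr:=\det(\partial^{(i_b)}u_a)_{a,b}\neq0.
\]
By the Leibniz rule, the column $(\partial^{(i)}u_a)_a$ equals $\mathfrak{g}\cdot(\partial^{(i)}(u_a/\mathfrak{g}))_a$ plus a meromorphic combination of columns of order less than $i$. By minimality, the columns of order less than $i_b$ are spanned by those of orders $i_1,\dots,i_{b-1}$. Therefore, as in \cite[Prop.~1.4]{SV86},
\[
\Wr=\mathfrak{g}^N\det(\partial^{(i_b)}(u_a/\mathfrak{g}))_{a,b}.
\]
The last determinant is a non-zero entire function, so for $R\geq1$ we have
\begin{equation}\label{E:lowerWr}
N\log\|\mathfrak{g}\|_R\leq\log\|\Wr\|_R+C.
\end{equation}

Let $A(y)$ be the matrix of translation by $y$ on $V$, defined by $(y+y')^\gamma=\sum_{\gamma'}A_{\gamma\gamma'}(y)(y')^{\gamma'}$. Its entries have degree at most $D$, its determinant is $1$, and its inverse is $A(-y)$. By Jacobi's identity, every minor of $A(y)$ of size $N$ is, up to sign, a minor of $A(-y)$ of size $N'$. It therefore has degree at most $N'D$.

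Put $\omega:=\widehat w-w=\psi(\Exp_E(\widehat f-f))$. Since $\widehat u_a=P_a(w+\omega)$, the matrix defining $\Wr$ is the product of a constant matrix, the matrix $A(w)$, and the matrix of the coefficients of $\eps^{i_b}$ in the series $\omega^{\gamma'}$. The entries of this last matrix are polynomials in Hasse derivatives of $f$. By the Cauchy--Binet formula,
\[
\log\|\Wr\|_R\leq N'D\log\|w\|_R+C\log\|f\|_R
\]
for large $R$. Together with \eqref{E:lowerWr}, this proves the theorem.
\end{proof}

\subsection{Exponential polynomials}
Let $\phi$ be a Drinfeld module of rank $r$. Any finitely many elements $\lambda\in\Ci$ lie in a module $\bigoplus_{i=1}^n\End(\phi)\mu_i$: choose a basis of their span over the fraction field of $\End(\phi)$, and divide it by a common denominator. For $b\in\End(\phi)$, the function $\Exp_\phi(bx)$ is a polynomial in $\Exp_\phi(x)$. Hence any finitely many elements of $\cE_\phi$ are polynomials in the coordinates of
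\[
w(x):=(\Exp_\phi(\mu_1x),\dots,\Exp_\phi(\mu_nx)).
\]
These coordinates are algebraically independent by Corollary \ref{C:Borel}.

\begin{lemma}\label{L:order}
If $Q\in\Ci[y_1,\dots,y_n]$ is non-constant, then $\log\|Q(w)\|_R\asymp R^r$.
\end{lemma}

\begin{proof}
The upper bound follows from Corollary \ref{C:pure}. Let $V$ be the span of all translates of $Q$, and let $Q_0\in V$ have least positive degree. For each $y'$, the difference $Q_0(y+y')-Q_0(y)$ lies in $V$ and has smaller degree, so it is constant. Thus $Q_0-Q_0(0)$ is a non-zero additive polynomial. By algebraic independence and Corollary \ref{C:pure}, we get $\log\|Q_0(w)\|_R\geq cR^r$ for large $R$.

Since $w(\Ci)$ is Zariski dense, $V$ is spanned by translates $Q(y+w(\zeta))$ with $\zeta\in\Ci$. So $Q_0(w(x))$ is a finite linear combination of functions $Q(w(x+\zeta))$. Each of these has the same norm as $Q(w)$ once $R\geq|\zeta|$, and the lower bound follows.
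\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Ritt}]
For a non-zero entire function $g$, the function $\log\|g\|_R$ is convex in $\log R$, and its right derivative is the number of zeros in $|x|\leq R$. So Lemma \ref{L:order} gives the first assertion of (i). Write $u=u_0P(w)$ and $v=u_0Q(w)$, where $u_0$ is a polynomial in $w$ and $P,Q$ are coprime. Let $\mathfrak{g}$ be a greatest common divisor of $P(w)$ and $Q(w)$ in the ring of entire functions. Theorem \ref{T:gcd}, applied to $f(x)=(\mu_1x,\dots,\mu_nx)$, gives
\begin{equation}\label{E:small}
\log\|\mathfrak{g}\|_R=o(R^r).
\end{equation}
This proves the rest of (i).

If $u/v$ is entire, we may take $\mathfrak{g}=Q(w)$. By \eqref{E:small} and Lemma \ref{L:order}, the polynomial $Q$ is constant. This proves (ii).

For (iii), we may assume that $u$ is non-constant. Write $u=\prod_iQ_i(w)^{n_i}$, where the $Q_i$ are irreducible and pairwise coprime. Fix $i$, and write $Q_i(w)=g_i^{p^k}$ with $g_i$ entire and $g_i'\neq0$. Comparing the coefficients of $\eps^{p^k}$ in $Q_i(w(x)+w(\eps))=g_i(x+\eps)^{p^k}$, we find that $(g_i')^{p^k}=P_i(w)$ for a non-zero polynomial $P_i$ with $\deg P_i<\deg Q_i$. So $Q_i$ is coprime to $P_i\prod_{j\neq i}Q_j$. By Lemma \ref{L:order} and the estimate \eqref{E:small} for this pair, some zero of $Q_i(w)$ is not a zero of $P_i(w)\prod_{j\neq i}Q_j(w)$. There $u$ vanishes to order exactly $p^kn_i$, so $\ell$ divides $n_i$. It follows that $g$ equals $\prod_iQ_i(w)^{n_i/\ell}$ up to a root of unity.
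\end{proof}

\end{document}
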